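\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\Rem}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Failure of partial regularity for the Coulomb cost]{Failure of partial regularity for multi-marginal optimal transport with Coulomb cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that partial regularity fails for optimal transport with Coulomb cost on $\RR^d$, $d\ge2$, as soon as there are three or more marginals. For every $N\ge3$ we construct a radial density, smooth and strictly positive on its compact support, whose Kantorovich potential has a gradient jump across each sphere of a family that is dense in a shell. No optimal plan has a continuous branch over any open subset of this shell. Thus, in contrast with the two-marginal case, the potential need not become $C^1$ after a closed null set is removed.
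\end{abstract}
\maketitle

\section{Introduction}
Optimal transport with Coulomb cost is the strong-interaction limit of density functional theory \cite{Se99,BDG12,CFK13}. Each marginal stands for one electron. Up to sign, the Kantorovich potential is the external potential which holds the strictly correlated electrons at the prescribed density. We refer to \cite{FGG23} for a survey.

For two electrons, Friesecke and Ried \cite{FR25} proved that the optimal map is a $C^{1,\alpha}$ diffeomorphism outside a closed null set when the density is bounded, H\"older continuous and positive on its support. The potential is then $C^{2,\alpha}$ outside the same set. The applications, however, concern any number $N$ of electrons. On the line the problem is solved explicitly \cite{CDD15}. In higher dimensions the potential is known to be Lipschitz and semiconcave \cite{BCD18,DGN17}. Optimal plans need not be induced by maps \cite{Pa13,OA26}, but the potential and the branches of a plan make sense regardless, and one may ask whether they are partially regular.

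In this paper we show that they are not, for any $N\ge3$ and $d\ge2$. The failure occurs one full derivative below the level of \cite{FR25}: the potential has a dense set of kinks in an open set, although the density is smooth.

The construction has to overcome three difficulties. First, singularities must reproduce themselves. With three electrons a point can belong to several optimal configurations, so the potential near one point is tied to the potential near others. We close these relations into a loop with an expanding return map. Second, a kink cannot simply be copied around the loop, since configurations passing through it would concentrate mass on a sphere. The marginal constraint rounds the kink to a short arc of large curvature (Lemma~\ref{lem:obstacle}), and we arrange that this arc creates a new kink one turn later. This requires the mass to decrease along a closed loop, which we achieve with isosceles configurations, where two electrons of one shell share a single partner. Third, the cost is not at our disposal. We realize the loop near the equilateral configuration, where the radial Coulomb cost is the repulsive harmonic cost up to a term of order six (Proposition~\ref{prop:normal}).

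\section{Main result}
Let $\rho$ be a compactly supported probability density on $\RR^d$. We consider the problem
\begin{equation}\label{eq:ot}
\text{minimize }\int C_N\,d\gamma\ \text{ over }\gamma\in\Pi_N(\rho),\qquad C_N(x_1,\dots,x_N)=\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
where $\Pi_N(\rho)$ is the set of probability measures on $(\RR^d)^N$ with all marginals equal to $\rho$. A \emph{Kantorovich potential} is a continuous function $u$ on $\supp\rho$ such that $\sum_iu(x_i)\le C_N(x)$ on $(\supp\rho)^N$ and $N\int u\rho$ equals the minimum in \eqref{eq:ot}. Such potentials exist \cite{DeP15,BCD18}. A \emph{shell} is a set $\{r_1\le|x|\le r_2\}$ with $0<r_1<r_2$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $N\ge3$. There is a radial probability density $\rho$ whose support is a finite union of disjoint shells, on each of which $\rho$ is $C^\infty$ and strictly positive up to the boundary, with the following properties. In the interior $\Omega$ of one of the shells,
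\begin{enumerate}[label=(\roman*)]
\item every Kantorovich potential is radial, and fails to be differentiable at all points of a family of spheres whose union is dense in $\Omega$;
\item there is no continuous map $T:\Omega'\to(\RR^d)^{N-1}$ on a nonempty open set $\Omega'\subset\Omega$ whose graph lies in the support of an optimal plan.
\end{enumerate}
For $N=3$ there is also a radial density with $\sqrt\rho\in C_c^\infty(\RR^d)$ and $\rho>0$ in $\Omega$ for which (i) and (ii) hold.
\end{theorem}

\begin{remark}
The first density satisfies all hypotheses of the partial regularity theorem in \cite{FR25}. The second shows that jumps of $\rho$ at the boundary of its support are not the cause. By (ii), optimal co-motion functions, if they exist, are not continuous on any open subset of $\Omega$. We do not claim that $\rho$ is the ground state density of an atom, and the case of densities positive on all of $\RR^d$ is not treated here.
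\end{remark}

Partial regularity for two marginals goes back to \cite{FK10,DF15}; see \cite{GO20,OPR21} for the variational approach and \cite{CLLLW26} for the dimension of the singular set. Several ingredients below have antecedents. The radial reduction is due to \cite{SGS07,Pa13}, and densities concentrated near one sphere were used in \cite{CS16} to disprove Seidl's conjecture. Prescribing a potential on small separated components and certifying optimality by duality is the method of \cite{GKR19,OA26}. Self-similar optimal maps for the repulsive harmonic cost appear in \cite{DGN17}. The idea that singularities spread along orbits is familiar from elliptic functional differential equations \cite{Sk97}. Apart from elementary analysis, the proof uses only two-marginal Kantorovich duality on compact spaces and Schauder's fixed point theorem.

We take $N=3$ until Appendix~\ref{app:N}, where the remaining electrons are added.

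\section{The Coulomb cost for nearly equal radii}
The radial cost is $c_N(r_1,\dots,r_N)=\min\{C_N(x):|x_i|=r_i\}$. For $N=3$ it is the Legendre transform of an explicit function. Put $\1=(1,1,1)$, $K=\frac12 3^{2/3}$ and
\[
P=m_1^3+m_2^3+m_3^3,\qquad E(m)=(m_1m_2+m_1m_3+m_2m_3)\,(P/3)^{-1/3}.
\]

\begin{lemma}\label{lem:legendre}
If $r_i=3^{-1/6}\sqrt{s_i}$ with $s$ near $\1$, then
\[
c_3(r)=K\max_{m\text{ near }\1}\Big(E(m)-\tfrac13\sum_im_i^3s_i\Big).
\]
The minimizing configuration is unique up to $O(d)$. In terms of the maximizer $m$ it is given by $\sum_im_i^3x_i=0$ and $|x_i-x_j|=P^{1/3}/(m_im_j)$.
\end{lemma}
\begin{proof}
Lagrange's identity reads
\[
\sum_im_i^3|x_i|^2=\frac1P\Big|\sum_im_i^3x_i\Big|^2+\frac1P\sum_{i<j}m_i^3m_j^3|x_i-x_j|^2 .
\]
Moreover $\frac1t+\frac a2t^2\ge\frac32a^{1/3}$, with equality only at $t=a^{-1/3}$. Hence $KE(m)$ is the minimum of $C_3(x)+\frac12\sum_i m_i^3|x_i|^2$, attained exactly on the stated triangles. This gives the inequality ``$\ge$'' for every $m$ near $\1$. By the envelope theorem, the radii of these triangles satisfy $m_i^2s_i=\partial_iE(m)$. At $m=\1$ we have $\nabla E=\1$ and $D^2E=\1\otimes\1-3\mathbb I$. So $m\mapsto s$ has the invertible derivative $\1\otimes\1-5\mathbb I$, and equality is attained for every $s$ near $\1$.
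\end{proof}

\begin{proposition}[Normal form]\label{prop:normal}
There are constants $K_0,b_0>0$, analytic functions $r,U$ near $0\in\RR$ with $r(0)=3^{-1/6}$ and $r'(0)\ne0$, and a symmetric analytic function $\nu(\xi)=\xi_1+\xi_2+\xi_3+O(|\xi|^2)$, such that
\begin{equation}\label{eq:normal}
G(\xi):=\frac{c_3(r(\xi_1),r(\xi_2),r(\xi_3))-\sum_iU(\xi_i)}{K_0}=\frac{b_0}2\nu(\xi)^2+H(\xi)+O(|\xi|^7),
\end{equation}
where $H(\xi)=-\frac12(\xi_1\xi_2\xi_3)^2$.
\end{proposition}
\begin{proof}
\emph{1. Expansion of $E$.} Write $m=(1+l)(\1+w)$ with $\sum w_i=0$, and set $p=\sum w_i^2$ and $q=\sum w_i^3=3w_1w_2w_3$. Then $\sum w_i^4=\frac12p^2$, $\sum w_i^5=\frac56pq$, $\sum w_i^6=\frac14p^3+\frac13q^2$, and
\begin{align*}
\frac{E}{1+l}&=\big(3-\tfrac p2\big)\big(1+p+\tfrac q3\big)^{-1/3}\\
&=3-\tfrac32p-\tfrac13q+\tfrac56p^2+\tfrac12pq+\tfrac2{27}q^2-\tfrac{17}{27}p^3+O(|w|^7).
\end{align*}
Let $\mathcal G(m)=E(m)-\sum_i\psi(m_i)$, where
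\[
\psi(1+t)=1+t-\tfrac32t^2-\tfrac13t^3+\tfrac{35}{36}t^4+\tfrac{226}{135}t^5+\tfrac{3733}{1458}t^6 .
\]
Give $l$ and $p$ weight two and $q$ weight three. Up to terms of weight at least seven,
\[
\mathcal G=\tfrac92\big(l+\tfrac5{18}p\big)^2-\tfrac{29}9\big(l+\tfrac5{18}p\big)q+\big(l^3-\tfrac73l^2p-\tfrac{143}{27}lp^2-\tfrac{7405}{5832}p^3\big)-\tfrac{3409}{4374}q^2 .
\]
The cubic in $l,p$ vanishes at $l=-\frac5{18}p$. Therefore
\[
\min_l\mathcal G=-\big(\tfrac{841}{1458}+\tfrac{3409}{4374}\big)q^2+O(|w|^7)=\lambda H(w)+O(|w|^7),\qquad\lambda=\tfrac{5932}{243}.
\]

\emph{2. Legendre transform.} Put $s(\xi)=\psi'(1+\xi)/(1+\xi)^2$, so that $s'(0)=-5$. Set $r=3^{-1/6}\sqrt s$, $U(\xi)=K\psi(1+\xi)-\frac K3(1+\xi)^3s(\xi)$ and $K_0=K\lambda$. By Lemma~\ref{lem:legendre},
\[
\lambda G(\xi)=\max_m\Big(\mathcal G(m)-\sum_i\big(\tfrac52+o(1)\big)(m_i-1-\xi_i)^2\Big),
\]
where the $o(1)$ terms are analytic and vanish at $m_i=1$, $\xi_i=0$. The quadratic part of $\mathcal G$ is $\frac12(\sum_i(m_i-1))^2$, so that of $\lambda G$ is $\frac54(\sum_i\xi_i)^2$. The maximizer satisfies $m-\1-\xi=O(|\nabla\mathcal G|)$, with $\mathcal G$ evaluated at $\1+\xi$. Hence $\lambda G=\mathcal G+O(|\nabla\mathcal G|^2)$ and $\nabla G=O(|\nabla\mathcal G|)$.

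On the surface where $\mathcal G$ is minimal in $l$ we have $\nabla\mathcal G=O(|w|^5)$. In the coordinates $\1+\xi=(1+l)(\1+w)$ this gives $\min_lG=H(w)+O(|w|^7)$. The Morse lemma with parameter $w$ yields \eqref{eq:normal} with $H(w)$ in place of $H(\xi)$. Finally $H(w)-H(\xi)=\nu h+O(|\xi|^7)$ for a symmetric form $h$ of degree five, and we replace $\nu$ by $\nu+h/b_0$.
\end{proof}

At a point $(x,y,z)$ of the plane $x+y+z=0$, the Hessian of $H$ agrees along the plane with a unique diagonal form. We call its entries $\sigma_1,\sigma_2,\sigma_3$ the \emph{offsets}. Since $\sigma_1=(\partial_1-\partial_2)(\partial_1-\partial_3)H$, we find
\begin{equation}\label{eq:offsets}
\begin{gathered}
\sigma_1=-yz(yz+4x^2),\qquad\sigma_1+\sigma_2=-(x+y)^2(x^2-4xy+y^2),\\
(\partial_1-\partial_2)H=D(x,y):=xy(x+y)^2(x-y).
\end{gathered}
\end{equation}

\section{A network of shells}
We use three parameters, chosen in this order: a large integer $n$, a small $\eps$, and a small $\eta$. We write $A=2^n$ and $\gamma_0=10^{-4}$.

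The shells are indexed by \emph{sites}, and the triples of sites on which the optimal plan will live are called \emph{links}. The \emph{main} sites and the \emph{light} links are
\begin{equation}\label{eq:network}
\begin{gathered}
\st V\to\st X_0\Rightarrow\st Y_1\to\st X_1\Rightarrow\cdots\Rightarrow\st Y_n\to\st X_n,\\
\st X_n\to\st E^1_j\to\st E^2_j\to\st E^3_j\to\st Z_j\to\st V\quad(j\in\mathbb Z,\ |j|\le10),\qquad\st Z_0\to\st L .
\end{gathered}
\end{equation}
In each arrow the tail $\st q$ is the \emph{provider} and the head $\st p$ is the \emph{user}. A double arrow stands for the \emph{doubled} link $(\st p,\st p,\st q)$. A single arrow stands for a link $(\st p,\st q,\st R)$ with its own \emph{reservoir} site $\st R$. Each reservoir belongs to one further \emph{heavy} link $(\st R,\st R',\st R'')$ with two new sites. The kinks will appear on $\st L$.

To each single arrow $e$ we attach a number $\kappa_e$:
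\begin{itemize}
\item $\kappa_e=1$ for $\st V\to\st X_0$;
\item $\kappa_e=-1$ for the \emph{closing} links $\st Z_j\to\st V$ and $\st Z_0\to\st L$;
\item $\kappa_e=1/\eps$ for all other single arrows, which we call \emph{stiff}.
\end{itemize}
We also set $t_e=-j$ and $\ell_e=-(1+2\gamma_0)j$ for $\st Z_j\to\st V$, and $t_e=\ell_e=0$ for all other links.

\subsection{Positions}
We assign to each site a position $\zeta_{\st a}\in\RR$ so that the positions in each link sum to zero. The free variables are the positions of the $\st R'$ and of the main sites other than the $\st Y_i$. Each link then has offsets \eqref{eq:offsets}. Let $\Phi_j$ be the sum of $D(\zeta_{\st p},\zeta_{\st q})$ over the loop from $\st V$ to $\st V$ through $\st Z_j$.

First place $\st E^1_j,\st E^2_j,\st E^3_j$ at $a,b,c$ and all other main sites at $0$. Then
\[
\Phi_j=b(c-a)\big[(c+a)(c^2+a^2)+b(c^2+ca+a^2)-b^2(c+a)-b^3\big].
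\]
For $|b|\ll a$ the bracket has a simple root $c(a,b)=-a-\frac b2+O(b^2/a)$. This root is not linear in $(a,b)$, because at $a=0$ the bracket is $(c+b)^2(c-b)$.

Let $\Sigma_1,\dots,\Sigma_4$ be the values of $\sigma_{\st p}+\sigma_{\st q}$ on the four links from $\st X_n$ to $\st Z_j$. Take $b=-\beta a$, with $\beta>0$ a small absolute constant, and $c=c(a,b)$. By \eqref{eq:offsets},
\[
\Sigma_1-\Sigma_2+\Sigma_3-\Sigma_4=2b(c^3-a^3)+6b^2(c^2-a^2)+2b^3(c-a)=4\beta a^4(1+O(\beta)).
\]
By homogeneity we can choose $a$ so that
\begin{equation}\label{eq:S}
\Sigma_1-\Sigma_2+\Sigma_3-\Sigma_4=\tfrac34A .
\end{equation}
This is the \emph{reference configuration}. In it $A=O(\beta a^4)$. Up to $O(\beta a^4)$, the pairs $(\sigma_{\st q},\sigma_{\st p})$ on the four links are
\begin{equation}\label{eq:four}
(-a^4,0),\qquad(0,-a^4),\qquad(-a^4,0),\qquad(0,-a^4).
\end{equation}
On all other light links the reference offsets vanish.

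\begin{lemma}\label{lem:positions}
The positions can be chosen so that:
\begin{enumerate}[label=(\alph*)]
\item they are distinct, and three of them (repetitions allowed) sum to zero only if the sites form a link;
\item $\Phi_j=0$ and $\partial\Phi_j/\partial\zeta_{\st E^3_j}\ne0$ for all $j$;
\item the offsets of the light links are within $\eps$ of their reference values, and $\st V,\st L,\st X_i,\st Z_j$ lie in an interval $[s,\frac{11}{10}s]$ with $s>0$ as small as we wish;
\item if $\st R$ has offset $\sigma_{\st R}$ in its light link $e$, then its offset $\sigma_1^*$ in its heavy link satisfies $\sigma_1^*\le\sigma_{\st R}-\kappa_e-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near the reference configuration, the equations $\Phi_j=0$ define each $\zeta_{\st E_j^3}$ as an analytic function of the other free variables. The resulting manifold lies in no hyperplane, because $c(a,b)$ is not linear. Conditions (c) and (d) hold on a nonempty open part of it, since $\sigma_1^*\to-\infty$ as $\zeta_{\st R'}\to\infty$. So it suffices to check (a) for the positions regarded as linear forms in the free variables. These forms are clearly distinct.

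A vanishing triple that contains $\st R'$ or $\st R''$ contains both, and is a heavy link. Among the remaining forms, a main site involves one variable and a reservoir involves two. The reservoirs are thus the edges of a graph on the variables, and this graph is simple and has no triangles. Hence no triple with two or three reservoirs vanishes. A vanishing triple with one reservoir must contain its user and its provider. A vanishing triple of main sites involves a single variable, so it is $(\st Y_i,\st Y_i,\st X_{i-1})$.
\end{proof}

\subsection{Localization}
Put $\delta=\eta^5$ and $B=b_0\eta^{-4}$.

\begin{proposition}\label{prop:local}
For small $\eta$ there are numbers $\xi_{\st a}=\eta\zeta_{\st a}+O(\eta^2)$, $F_{\st a}=O(\eta^5)$ and $G_{\st a}=O(\eta^6)$ such that for every link $e$ the rescaled cost
\[
c_e(x):=\frac1{\eta^4\delta^2}\Big(G\big((\xi_{\st a}+\delta x_{\st a})_{\st a\in e}\big)-\sum_{\st a\in e}(G_{\st a}+F_{\st a}\delta x_{\st a})\Big),\qquad x\in\RR^3,
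\]
has the form
\begin{equation}\label{eq:ce}
c_e(x)=\frac B2(\alpha\cdot x)^2+\frac12\sum_{i=1}^3\sigma_ix_i^2+\ell_ex_1+\Rem_e(x).
\end{equation}
Here $\alpha=\alpha^e=\1+O(\eta)$, and $\Rem_e=O(\eta)$ in $C^2$ on bounded sets. On a doubled link all terms are symmetric in $x_1,x_2$.
\end{proposition}
\begin{proof}
Put $\xi_{\st a}=\eta\zeta_{\st a}$ on the free sites and $F_{\st V}=0$, and follow the arrows. Suppose that $F_{\st q}=O(\eta^5)$ is known. By the implicit function theorem we can solve $\partial_{\st q}G=F_{\st q}$ for the position of the dependent site of the link, which is $\st Y_i$ or the reservoir. By \eqref{eq:normal}, $\nu=O(\eta^5)$ at this point. Hence, with $\zeta$ the triple of positions of the link,
\begin{gather*}
G=O(\eta^6),\qquad\partial_{\st p}G=F_{\st q}+\eta^5D(\zeta_{\st p},\zeta_{\st q})+O(\eta^6),\\
D^2G=b_0\nabla\nu\otimes\nabla\nu+\eta^4D^2H(\zeta)+O(\eta^5).
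\end{gather*}
Define $F_{\st p}$ (unless $\st p=\st V$) and $F_{\st R}$ as the corresponding derivatives of $G$. Treat the heavy links in the same way, with $\st R$ as provider and $\st R''$ as dependent site.

On $\st Z_j\to\st V$ we obtain $\partial_{\st V}G=\eta^5(\Phi_j+O(\eta))$. This depends continuously on $\zeta_{\st E^3_j}$ and not on the other branches. By Lemma~\ref{lem:positions}(b) and the intermediate value theorem, a change of $\zeta_{\st E_j^3}$ by $O(\eta)$ makes it equal to $\eta^4\delta\ell_e$.

Set $G_{\st a}=0$ on the free sites, and solve $\sum_{\st a\in e}G_{\st a}=G((\xi_{\st a})_{\st a\in e})$ for the dependent ones. By the definition of the offsets, $D^2H(\zeta)=\operatorname{diag}(\sigma)+\1\otimes v+v\otimes\1$ for some vector $v$. Taylor's formula now gives \eqref{eq:ce} with $\alpha=\nabla\nu+\eta^4v/b_0$.
\end{proof}

The supports constructed below lie in a bounded set independent of $\eta$. We cut off $\Rem_e$ outside a fixed large ball and regard \eqref{eq:ce} as a cost on all of $\RR^3$. We take $\eta$ so small that $1/B$, $|\alpha-\1|$ and $\|\Rem_e\|_{C^{1,1}}$ are at most $\eps$.

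\section{Construction of the optimal potentials}\label{sec:potentials}
In this section we solve the transport problem on the network.

\begin{proposition}\label{prop:network}
There are locally Lipschitz functions $\phi_{\st a}$ on $\RR$, densities $\rho_{\st a}$ supported on compact intervals $I_{\st a}$, and finite measures $\gamma_e$ on $\RR^3$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{\st a\in e}\phi_{\st a}(x_{\st a})\le c_e(x)$ on $\RR^3$, with equality on $\supp\gamma_e$, for every link $e$;
\item the marginals of the $\gamma_e$ at the site $\st a$ add up to $\rho_{\st a}$.
\end{enumerate}
The $\rho_{\st a}$ can be taken all smooth and positive on $I_{\st a}$, or all with $\sqrt{\rho_{\st a}}\in C^\infty_c(\RR)$ and positive in the interior of $I_{\st a}$.
\end{proposition}

Throughout, the constants in $O(\eps)$ depend only on $n$. For functions on $\RR$ or $\RR^2$, we write $F\approx\tilde F$ if $F-\tilde F$ is $O(\eps)$ at the origin and has Lipschitz constant $O(\eps)$. The symbol $\Delta$ denotes the difference of the values at two points.

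\subsection{Single links}
For the reservoir $\st R$ of a light link $e$, let $\KK_{\st R}$ be the set of functions $\phi_{\st R}$ with $\phi_{\st R}(0)=0$ and
\[
\phi_{\st R}'(t)=\sigma_{\st R}t-\kappa_e(t-t_e)+k(t),\qquad\sup|k|\le\eps,\quad\operatorname{Lip}k\le\eps .
\]
Fix such functions. Denote the variables of user, provider and reservoir by $x,y,t$, and put $f=B\alpha\cdot(x,y,t)$. Then
\begin{equation}\label{eq:grad}
\partial_xc_e=\alpha_1f+\sigma_{\st p}x+\ell_e+\partial_x\Rem_e,\qquad\partial_yc_e=\alpha_2f+\sigma_{\st q}y+\partial_y\Rem_e .
\end{equation}
The function $c_e-\phi_{\st R}$ is uniformly convex in $t$, and its minimizer solves
\begin{equation}\label{eq:res}
\alpha_3f=-\kappa_e(t-t_e)+k(t)-\partial_t\Rem_e .
\end{equation}
If $\kappa_e=\pm1$, dividing \eqref{eq:res} by $B$ gives $t\approx-x-y$, and then $f\approx\kappa_e(x+y+t_e)$. So $\hat c_e(x,y):=\min_t(c_e-\phi_{\st R})$ satisfies
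\begin{equation}\label{eq:chat}
\nabla\hat c_e\approx\nabla\Big(\frac{\kappa_e}2(x+y+t_e)^2+\ell_ex\Big).
\end{equation}

\begin{lemma}\label{lem:links}
Let $\phi_{\st q}\in C^{1,1}$, with $|\phi'_{\st q}(0)|$ and $|\phi_{\st q}''|$ bounded in terms of $n$.
\begin{enumerate}[label=(\alph*)]
\item On a stiff link put $\phi_{\st p}(x)=\min_{y,t}(c_e-\phi_{\st q}(y)-\phi_{\st R}(t))$. The minimizer is unique, and
\[
y(x)\approx-x,\qquad\phi_{\st p}'(x)\approx\phi_{\st q}'(y(x))+(\sigma_{\st p}+\sigma_{\st q})x .
\]
If $\sigma_{\st q}-\phi''_{\st q}$ has one sign and modulus at least $\frac14$, then $|\Delta t|\ge\frac\eps8|\Delta x|$.
\item On a doubled link suppose $\phi_{\st q}''\ge\frac14$, and put $\phi_{\st p}(x)=\frac12\min_y(c_e(x,x,y)-\phi_{\st q}(y))$. The minimizer is unique, $y(x)\approx-2x$ and $\phi_{\st p}'(x)\approx\phi_{\st q}'(y(x))$. Moreover $\phi_{\st p}(x)+\phi_{\st p}(x')+\phi_{\st q}(y)\le c_e(x,x',y)$ on $\RR^3$.
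\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $B$ and $\kappa_e$ are at least $1/\eps$, the minimized function is uniformly convex in $(y,t)$. Write $|\Delta|$ for the distance between two minimizing triples. The condition $\partial_yc_e=\phi'_{\st q}(y)$ gives $\Delta f=O(|\Delta|)$. Then \eqref{eq:res} gives $\Delta t=O(\eps|\Delta|)$, and the definition of $f$ gives $\Delta x+\Delta y=O(\eps|\Delta|)$. The same equations at $x=0$ give $y,t=O(\eps)$. Hence $y\approx-x$. Since $\phi_{\st p}'=\partial_xc_e$, subtracting the two equations \eqref{eq:grad} gives the formula for $\phi_{\st p}'$. Under the last hypothesis $|\Delta f|\ge(\frac14-O(\eps))|\Delta x|$, and \eqref{eq:res} gives the bound on $\Delta t$.

(b) The first statements follow in the same way, the offsets now being $O(\eps)$. In particular $\phi_{\st p}''\le-\frac14$. With $\bar x=\frac12(x+x')$ this gives $\phi_{\st p}(x)+\phi_{\st p}(x')\le2\phi_{\st p}(\bar x)-\frac1{16}(x-x')^2$. By symmetry, $c_e(x,x',y)=c_e(\bar x,\bar x,y)+O(\eps)(x-x')^2$. The inequality follows.
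\end{proof}

\subsection{One turn around the loop}\label{sec:turn}
Let $\KK_{\st V}$ be the set of functions $\phi$ on $\RR$ such that
\[
\phi(0)=0,\qquad\phi+\tfrac14x^2\text{ is concave},\qquad|\phi'(x)+x|\le\tfrac1{100}(1+|x|)\ \text{ a.e.}
\]
Let $\hat c$ be the cost \eqref{eq:chat} of $\st V\to\st X_0$. For $\phi\in\KK_{\st V}$ put
\[
\phi_{\st X_0}(y)=\min_x\big(\hat c(y,x)-\phi(x)\big),
\]
and let $\tau(y)$ be the unique minimizer. The number $p(y)=\partial_x\hat c(y,\tau(y))$ is a supergradient of $\phi$ at $\tau(y)$, so $\Delta p\,\Delta\tau\le-\frac12(\Delta\tau)^2$. Together with \eqref{eq:chat} and the slope bound in $\KK_{\st V}$, this gives
\begin{equation}\label{eq:tau}
\begin{gathered}
-\tfrac23-O(\eps)\le\tau'\le0,\qquad|\tau(y)+\tfrac y2|\le\tfrac1{100}(1+|y|),\\
p(y)\approx y+\tau(y)\approx\phi_{\st X_0}'(y).
\end{gathered}
\end{equation}

We now define the potentials on the $\st Y_i,\st X_i,\st E^k_j,\st Z_j$ successively by Lemma~\ref{lem:links}. All its hypotheses hold. Indeed, up to $O(\eps)$ the function $\phi''_{\st X_i}$ takes values in $2^i[\frac13,1]$, and $\phi_{\st Y_i}''$ in $-2^i[\frac13,1]$. By \eqref{eq:four}, on the four links of a branch $\sigma_{\st q}-\phi''_{\st q}$ equals $-a^4,a^4,-a^4,a^4$ up to $O(\beta a^4)$.

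Let $\theta_j$ be the composition of the maps $y(\cdot)$ from $\st Z_j$ back to $\st X_0$. By \eqref{eq:S} we have $\phi_{\st Z_j}'(z)\approx\phi_{\st X_0}'(\theta_j(z))-\frac34Az$, that is,
\begin{equation}\label{eq:Z}
y=\theta_j(z)\approx Az,\qquad\phi_{\st Z_j}'(z)\approx\tau(y)+\tfrac14y .
\end{equation}
For the closing link $e$ from $\st Z_j$ to $\st V$ define
\[
g_j(x)=\min_z\big(\hat c_e(x,z)-\phi_{\st Z_j}(z)\big)+\text{const},\qquad g_j(0)=\gamma_0j^2 .
\]
The minimum exists by \eqref{eq:tau} and \eqref{eq:Z}. We call $(x,z)$ a \emph{contact pair} if $z$ is a minimizer. Define $\phi_{\st L}$ in the same way from $\st Z_0\to\st L$, without an added constant.

\begin{lemma}\label{lem:closing}
For contact pairs $(x,z)$ of $g_j$ write $y=\theta_j(z)$, $\tau=\tau(y)$ and $p=p(y)$.
\begin{enumerate}[label=(\alph*)]
\item $|y|\le5|x-j|+1$.
\item For two contact pairs with $\Delta x>0$,
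\[
\Delta z\ge\tfrac2A\Delta x,\qquad-\Delta\tau\ge\tfrac32\Delta x,\qquad|\Delta p|\le4|\Delta\tau| .
\]
\item $g_j+\frac14x^2$ is concave, and $|g_j'(x)+x+2\gamma_0j|\le C(1+|x|)/A$ a.e., with $C$ absolute.
\end{enumerate}
The same holds for $\phi_{\st L}$ with $j=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:chat} and \eqref{eq:Z}, the condition $\partial_z\hat c_e=\phi_{\st Z_j}'$ reads
\begin{equation}\label{eq:key}
x-j+\tau(y)+\tfrac14y+z=\mathcal E(x,z),\qquad\mathcal E\approx0 .
\end{equation}
Inserting the estimate for $\tau+\frac y2$ from \eqref{eq:tau} gives (a).

Since $\partial_x\hat c_e$ is strictly decreasing in $z$, the condition $\Delta x>0$ implies $\Delta z\ge0$. Then $\Delta y\ge0$ and $\Delta\tau\le0$. Taking differences in \eqref{eq:key} and using \eqref{eq:tau}, we get
\[
(1-O(\eps))\Delta x+\tfrac14\Delta y\le|\Delta\tau|\le(\tfrac23+O(\eps))\Delta y .
\]
Hence $\Delta x\le(\frac5{12}+O(\eps))\Delta y$ and $|\Delta\tau|\ge(\frac85-O(\eps))\Delta x$. Also $\Delta y\le4|\Delta\tau|$, so $|\Delta p|\le\Delta y-|\Delta\tau|+O(\eps)\Delta y\le4|\Delta\tau|$. This proves (b).

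Finally, $g_j$ is a minimum of functions whose second derivative is $-1+O(\eps)$. Almost everywhere,
\[
g_j'(x)=\partial_x\hat c_e=-x-2\gamma_0j-z+O(\eps)(1+|x|+|z|),
\]
so (c) follows from (a).
\end{proof}

Put $g=\min_jg_j$. On $[-10,10]$ we have $g_j(x)=\gamma_0(x-j)^2-(\frac12+\gamma_0)x^2+O(1/A)$. So for large $n$, Lemma~\ref{lem:closing}(c) gives the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item $g+\frac14x^2$ is concave and $|g'(x)+x|\le\frac1{200}(1+|x|)$ a.e.
\item If $|x|\le10$ and $g(x)=g_j(x)$, then $|x-j|\le1$. Hence $|y|\le6$ and $|z|\le7/A$.
\item If $|x|\le10$ and two of the $g_j$ equal $g$ at $x$, then $g$ is not differentiable at $x$.
\end{enumerate}

\subsection{An obstacle problem}
We cannot take $g$ as the potential on $\st V$, because $\tau$ would then send intervals to the kinks of $g$. The next lemma rounds these kinks. It is a partial transport problem, and we use the auxiliary point of \cite{CM10}.

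\begin{lemma}\label{lem:obstacle}
Let $g$ satisfy (G1), and let $m$ be a density on $[-8,8]$ with $0\le m\le\gamma_0$. There is a unique $\phi\le g$ with $\phi-\phi(0)\in\KK_{\st V}$ whose map $\tau$ satisfies
\[
\tau_\#m\le1\ \text{ on }\RR,\qquad\tau_\#m=1\ \text{ a.e.\ on }O:=\{\phi<g\}.
\]
Moreover $\phi''\le-5$ on $O$ in the sense of distributions. The function $\phi$ depends continuously on $g$ and $\hat c$ (locally uniformly) and on $m$ (weakly).
\end{lemma}
\begin{proof}
Transport Lebesgue measure on $I=[-10,10]$ to $m+(20-\int m)\delta_*$. The cost is $\hat c(y,x)$ for $y\in[-8,8]$, and $g(x)$ for the extra point $*$. Take an optimal plan and Lipschitz Kantorovich potentials, normalized to vanish at $*$. Let $\phi$ be the potential on $I$. Then $\phi\le g$. No mass goes from $O$ to $*$, so $|O|\le16\gamma_0$.

Every $x\in O$ has a partner $y$, and $\phi'(x)=\partial_x\hat c(y,x)$ a.e. By \eqref{eq:chat} the partners decrease with $x$. For two points of one component of $O$, all mass between them is sent between their partners. Hence $\Delta x\le\gamma_0|\Delta y|$, and \eqref{eq:chat} gives $\phi''\le-5$ on $O$. At the other points, $\phi$ is touched from above by $g$. Thus $\phi+\frac14x^2$ is concave on $I$.

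Every $x\in[-9.5,9.5]$ has on each side, within distance $17\gamma_0$, a point where $\phi'=g'$. By concavity and (G1), $\phi$ satisfies the slope bound of $\KK_{\st V}$ on this interval. In particular $\phi'<0$ for $x\ge1$. At a.e.\ $x\in O$ with $x>9$ we would have $\phi'(x)\ge x-8-O(\eps)>0$. The negative side is symmetric, so $O\subset[-9,9]$. We extend $\phi$ by $g$ outside $I$, and then $\phi-\phi(0)\in\KK_{\st V}$. Since $\hat c(y,\cdot)-\phi$ is strictly convex, the partner of $y$ is $\tau(y)$. This proves existence.

Conversely, any $\phi$ as in the statement is a Kantorovich potential for the same problem, and equals $g$ outside $[-5,5]$ by \eqref{eq:tau}. A fixed optimal plan determines $\phi'$ a.e.\ on $I$, which gives uniqueness. The conditions $\tau_\#m\le1$ and $\int(g-\phi)(1-\tau_\#m)=0$ are closed under the stated convergences. As $\KK_{\st V}$ is compact, continuity follows.
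\end{proof}

\subsection{Reservoirs}
A \emph{profile} is a function $0\le\chi\le1$, supported on a compact interval and equal to $1$ on a subinterval, its \emph{core}. We take either all profiles to be indicator functions, or all to be squares of smooth functions that are positive inside their support.

\begin{lemma}\label{lem:heavy}
Let $\st R$ be a reservoir, $\chi$ a profile, and $\chi^0$ a smooth probability density supported in its core. Let $\omega\ge0$ be a density supported in the core and bounded by a given constant. If $\eta$ is small and then $M$ is large, there are $\phi_{\st R}\in\KK_{\st R}$, $\phi_{\st R'}$, $\phi_{\st R''}$ and a measure satisfying Proposition~\ref{prop:network}(i) on the heavy link. The marginals of this measure are
\[
M\chi+\Big(\int\omega\Big)\chi^0-\omega
\]
and two fixed affine images of $M\chi$. The function $\phi_{\st R}$ depends continuously on $\omega$ in the weak topology.
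\end{lemma}
\begin{proof}
Let $e$ be the light link of $\st R$. Let $c_*$, $\alpha$ and $\sigma_i^*$ refer to the heavy link. Define affine functions
\[
f(t)=\frac{\sigma_{\st R}t-\kappa_e(t-t_e)-\sigma_1^*t}{\alpha_1},\qquad\lambda_i(t)=\frac{f(t)/B-\alpha_1t}{2\alpha_i}\quad(i=2,3).
\]
Then $f'\ge1$ by Lemma~\ref{lem:positions}(d), and $\lambda_i'=-\frac12+O(\eta)$. The map
\[
h(t)=t+\frac1M\int_{-\infty}^t\Big(\Big(\int\omega\Big)\chi^0-\omega\Big)
\]
is the identity outside the core, and pushes the stated first marginal to $M\chi$. Our measure is the image of this marginal under $\Gamma(t)=(t,\lambda_2(h(t)),\lambda_3(h(t)))$.

Define the three potentials $\phi_i$ by $\phi_i'(\Gamma_i(t))=\partial_ic_*(\Gamma(t))$. We have $B\alpha\cdot\Gamma=f+O(B/M)$ in $W^{1,\infty}$, and $\Rem_*=O(\eta)$ in $C^{1,1}$. Hence $\phi_1\in\KK_{\st R}$ when normalized at $0$, and
\[
\sigma_i^*-\phi_i''=(2+o(1))f'\ge1\qquad(i=2,3).
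\]
The function $c_*-\sum\phi_i$ is therefore strictly convex in its last two variables. It is stationary along $\Gamma$, and we normalize it to vanish there. So it is nonnegative. Continuity is clear from the formula for $h$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:network}}
On the main sites we prescribe $\rho_{\st a}=h_{\st a}\chi_{\st a}$, with heights $h_{\st a}$ and profiles $\chi_{\st a}$ as follows.
\begin{itemize}
\item $h_{\st V}=h_{\st L}=1$, $I_{\st V}=[-10,10]$ with core $[-9,9]$, and $I_{\st L}=[-1,1]$.
\item $h_{\st Z_j}=A$, with core $[-7/A,7/A]$.
\item For the provider $\st q$ of stiff links, $h_{\st q}=\frac65\sum h_{\st p}$, summed over its users. Its core contains a neighborhood of each $-I_{\st p}$.
\item For the provider $\st q$ of a doubled link, $h_{\st q}=\frac3{10}h_{\st p}$. Its core contains a neighborhood of $-2I_{\st p}$.
\end{itemize}
We take the enlargements so small that $I_{\st X_0}\subset[-8,8]$. For large $n$,
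\begin{equation}\label{eq:gain}
h_{\st X_0}=21\,(6/5)^4\,(18/25)^n\le\gamma_0 .
\end{equation}
This is where the doubled links are needed.

Let $\KK$ be the set of all $(\phi,m,(\phi_{\st R})_{\st R})$ with $\phi\in\KK_{\st V}$, $m$ as in Lemma~\ref{lem:obstacle}, and $\phi_{\st R}\in\KK_{\st R}$. It is convex and compact, for locally uniform convergence of the functions and weak convergence of $m$. We define a map $\KK\to\KK$ in three steps.

\emph{Step 1.} From $\phi$ and the $\phi_{\st R}$, construct the potentials of Section~\ref{sec:turn} and the function $g$. Lemma~\ref{lem:obstacle} gives a solution $\phi_{\st V}$ with map $\tilde\tau$. The new $\phi$ is $\phi_{\st V}-\phi_{\st V}(0)$. Put $m_{\st V}=\rho_{\st V}-\tilde\tau_\#m$. This density takes values in $[0,1]$ and vanishes on $\{\phi_{\st V}<g\}$.

\emph{Step 2.} For $\st Z_j\to\st V$, let $\gamma_e$ be the image of $m_{\st V}|_{\{g=g_j\}}$ under the map that sends $x$ to its minimizing triple. This map is defined a.e., and by (G3) the sets $\{g=g_j\}$ overlap only in null sets. For $\st Z_0\to\st L$ use $\rho_{\st L}$ instead. By (G2) and Lemma~\ref{lem:closing}(a),(b), the marginal of each of these measures on $\st Z_j$ lies in the core and has density at most $A/2$.

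Now proceed against the arrows. At a site $\st p$, let $m_{\st p}$ be $\rho_{\st p}$ minus the marginals already placed on $\st p$. On the link with user $\st p$, let $\gamma_e$ be the image of $m_{\st p}$ under the minimizing triple. If the link is doubled, use $\frac12m_{\st p}$. By Lemma~\ref{lem:links}, the marginal on the provider lies in its core. Its density is at most $(1+O(\eps))h_{\st p}$ on a stiff link and $(\frac14+O(\eps))h_{\st p}$ on a doubled link. So $0\le m_{\st p}\le\rho_{\st p}$ at every stage. The new $m$ is $m_{\st X_0}$, which is admissible by \eqref{eq:gain}. It also defines $\gamma_e$ for $\st V\to\st X_0$.

\emph{Step 3.} Let $\omega_{\st R}$ be the marginal of the light link on its reservoir. On stiff links $|\Delta t|\ge\frac\eps8|\Delta x|$. On closing links $|\Delta t|\ge\frac12|\Delta x|$, since $t\approx-x-z$ and $z$ increases with $x$. On $\st V\to\st X_0$ we have $t\approx-y-\tau(y)$, so $|\Delta t|\ge\frac14|\Delta y|$. Hence the density and the support of $\omega_{\st R}$ are bounded uniformly on $\KK$ and in $\eta$. Fix a profile $\chi_{\st R}$ whose core contains all these supports. Lemma~\ref{lem:heavy} gives the new $\phi_{\st R}$.

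This map is continuous. Indeed, along a convergent sequence in $\KK$ the potentials converge locally uniformly. The minimizers, and the minimizing index $j$, converge wherever they are unique in the limit, which is almost everywhere. Images of uniformly bounded, weakly convergent densities under such maps converge weakly.

By Schauder's theorem there is a fixed point. There $\tilde\tau=\tau$ and $m=m_{\st X_0}$. We recompute the additive constants along the arrows, starting from $\phi_{\st V}$. We then add constants to the reservoir potentials of the links $\st Z_j\to\st V$, so that the minima over these links are exactly the $g_j$. Each such constant is subtracted from the corresponding $\phi_{\st R''}$. Property (i) now holds on every link. Property (ii) holds with
\[
\rho_{\st R}=M\chi_{\st R}+\Big(\int\omega_{\st R}\Big)\chi^0,
\]
and with $\rho_{\st R'},\rho_{\st R''}$ affine images of $M\chi_{\st R}$. These densities have the required smoothness. \qed

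\section{Proof of the failure of partial regularity}
Two tasks remain. We first show that $\phi_{\st L}$ has a dense set of kinks, and then return from the network to $\RR^d$.

\subsection{Density of the kinks}
\begin{proposition}\label{prop:kinks}
There is no nonempty open subinterval of $[-1,1]$ on which $\phi_{\st L}$ is differentiable.
\end{proposition}
\begin{proof}
We claim the following. If $\phi_{\st L}$ is differentiable on an open interval $I\subset[-1,1]$, or $g$ is differentiable on an open interval $I\subset[-10,10]$, then $g$ is differentiable on an open interval $I'\subset[-4,4]$ with $|I'|\ge\frac32|I|$. Iterating the claim produces arbitrarily long subintervals of $[-4,4]$, which is absurd.

We prove the claim for $g$; the proof for $\phi_{\st L}$ is the same with $j=0$. By (G3) the relatively closed sets $\{g=g_j\}\cap I$ are disjoint. So $g=g_j$ on $I$ for a single $j$. Every minimizer $z$ satisfies $g_j'(x)=\partial_x\hat c_e(x,z)$, and the right side is strictly monotone in $z$. Hence the minimizer $z(x)$ is unique, and therefore continuous on $I$.

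Let $I'$ be the image of $I$ under $\tau\circ\theta_j\circ z$. By Lemma~\ref{lem:closing}(b), $I'$ is an open interval with $|I'|\ge\frac32|I|$. By (G2) and \eqref{eq:tau} it lies in $[-4,4]$. The last inequality in Lemma~\ref{lem:closing}(b) says that $\phi_{\st V}$ has a $4$-Lipschitz selection of supergradients on $I'$. Thus $\phi_{\st V}$ is $C^{1,1}$ on $I'$ with $\phi_{\st V}''\ge-4$. By Lemma~\ref{lem:obstacle}, $I'$ does not meet $\{\phi_{\st V}<g\}$. So $g=\phi_{\st V}$ on $I'$, and $g$ is differentiable there.
\end{proof}

\subsection{Return to $\RR^d$}\label{sec:lift}
To the site $\st a$ we assign the shell with radii $r(\xi_{\st a}+\delta x)$, $x\in I_{\st a}$. These shells are disjoint for small $\eta$. On this shell we define the radial function
\begin{equation}\label{eq:u}
u=U(\xi_{\st a}+\delta x)+K_0\big(G_{\st a}+F_{\st a}\delta x+\eta^4\delta^2\phi_{\st a}(x)\big).
\end{equation}
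If three shells form a link, Proposition~\ref{prop:network}(i) gives $\sum u\le c_3\le C_3$. If they do not, then $G\ge c\eta^2$ for some $c>0$, by \eqref{eq:normal} and Lemma~\ref{lem:positions}(a). The bracket in \eqref{eq:u} is only $O(\eta^6)$, so the inequality holds in this case too.

Draw three radii from the normalized measure $\sum_e\gamma_e$. Take the minimizing triangle of Lemma~\ref{lem:legendre}, apply a Haar-distributed element of $O(d)$, and permute the points uniformly at random. By Proposition~\ref{prop:network}(ii), the resulting plan $\gamma$ has three equal radial marginals $\rho$. On the shell of $\st a$, the density $\rho$ is $\rho_{\st a}$ times a smooth positive factor. So $\rho$ has either form of regularity stated in Theorem~\ref{thm:main}. Since $\sum u=C_3$ on $\supp\gamma$, the plan $\gamma$ is optimal and $u$ is a Kantorovich potential.

\subsection{Conclusion}\label{sec:conclusion}
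Let $\Omega$ be the interior of the shell of $\st L$. By Proposition~\ref{prop:kinks} and \eqref{eq:u}, the function $u$ satisfies (i).

Let $\tilde u$ be any Kantorovich potential. Then $\sum\tilde u=C_N$ on $\supp\gamma$, where the points are uniformly separated. Each $x\in\Omega$ is the first component of a point of $\supp\gamma$. So $\tilde u$ is touched from above at $x$ by $C_N(\cdot,x_2,\dots,x_N)$ plus a constant. Hence $\tilde u$ is locally semiconcave in $\Omega$, and $\nabla\tilde u=\nabla_1C_N=\nabla u$ a.e. As $\Omega$ is connected, $\tilde u-u$ is constant on $\Omega$. This proves (i).

If $T$ were as in (ii), then $\sum u=C_N$ on its graph. So $\nabla u(x)=\nabla_1C_N(x,T(x))$ a.e.\ in $\Omega'$. The right side is continuous, so $u\in C^1(\Omega')$, contradicting (i). This proves Theorem~\ref{thm:main} for $N=3$. \hfill$\blacksquare$

\appendix
\section{More than three electrons}\label{app:N}
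Let $N\ge4$. We keep $n,\eps,\eta,M$ as above and use indicator profiles. The electron with index $k\ge4$ is placed in a shell of radii $[L_k,L_k+w]$. Here $1\ll L_4\ll\dots\ll L_N$ are chosen successively, and $w>0$ is chosen last.

\smallskip\noindent\textsc{Step 1} (The dipole moment).
Let $P_3=x_1+x_2+x_3$ for the optimal triangle. From $\sum m_i^3x_i=0$ we see that $|P_3|^2$ is analytic in $\xi$. Its leading term is a positive multiple of the squared distance from $\xi$ to $\RR\1$. Near the base point of a link with positions $\zeta$ we thus have $P_3\ne0$, and $\nabla|P_3|$ has direction $\zeta/|\zeta|+O(\eta)$.

Consider the difference of two minimizing triples of one link. Up to a relative error $O(\eps)$, it is a multiple of
\begin{itemize}
\item $(1,-1,0)$ on a stiff link, and $(1,1,-2)$ on a doubled link;
\item $(1,-\vartheta,\vartheta-1)$ with $0\le\vartheta\le\frac23$ on $\st V\to\st X_0$;
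\item $(\vartheta,1-\vartheta,-1)$ with $0\le\vartheta\le1$ on a closing link.
\end{itemize}
By Lemma~\ref{lem:positions}(c), the scalar products of these vectors with $\zeta/|\zeta|$ are bounded away from zero, uniformly in $\eps$. On a heavy link the direction is $(2,-1,-1)+O(\eta+1/M)$, and $(2,-1,-1)\cdot\zeta=3\zeta_{\st R}\ne0$. So on every link
\begin{equation}\label{eq:transversal}
\big|\nabla|P_3|\cdot\Delta\xi\big|\ge c\,|\Delta\xi|,\qquad c>0 .
\end{equation}

\smallskip\noindent\textsc{Step 2} (The radial cost).
By the proof of Lemma~\ref{lem:legendre}, the angular minimum defining $c_3$ is attained on a single $O(d)$-orbit and is nondegenerate transversally to it. Suppose that the same holds for $c_{k-1}$ near the links, with dipole moment $P_{k-1}\ne0$.

An electron at $r_k\mathbf e$, $|\mathbf e|=1$, adds the energy $(k-1)/r_k+P\cdot\mathbf e/r_k^2+O(r_k^{-3})$, where $P$ is the sum of the other positions. This has a unique nondegenerate minimizer $\mathbf e=-P/|P|+O(1/r_k)$. Its minimum is a small, smooth, $O(d)$-invariant perturbation of the previous energy. The implicit function theorem on a slice transversal to the orbit shows that the property persists. It also shows that $c_k$ is smooth near the links, with
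\[
c_k=c_{k-1}+\frac{k-1}{r_k}-\frac{|P_{k-1}|}{r_k^2}+O(r_k^{-3}),\qquad|P_k|=r_k-|P_{k-1}|+O(r_k^{-1}).
\]
These expansions may be differentiated. By induction,
\begin{equation}\label{eq:mixed}
\nabla_\xi\,\partial_{r_k}c_N=\pm2L_k^{-3}\big(\nabla|P_3|+o(1)\big).
\end{equation}
Up to a constant, $c_N(\cdot,L_4,\dots,L_N)$ is symmetric and as close to $c_3$ as we wish, uniformly on the inner shells and in $C^3$ near the links. So Proposition~\ref{prop:local} holds for it, with the same proof.

\smallskip\noindent\textsc{Step 3} (Thickening the outer spheres).
Fix a bounded interval containing all values of $F_k:=\partial_{r_k}c_N$ near the links. Let $\KK_k$ be the set of nonincreasing $\Lambda$-Lipschitz functions $Q_k$ that equal $1$ to the left of this interval and $0$ to its right. Let $v_k$ be the concave function on $[L_k,L_k+w]$ whose superdifferential is the inverse of $F\mapsto L_k+wQ_k(F)$, normalized by $v_k(L_k)=(k-\frac34)/L_k$.

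For small $w$, the function $c_N-\sum_kv_k(r_k)$ is uniformly convex in $r_4,\dots,r_N$. Its minimizer solves
\begin{equation}\label{eq:outer}
r_k=L_k+wQ_k(F_k),
\end{equation}
and is Lipschitz in $\xi$ with constant $O(w\Lambda)$. Up to a constant, the minimum is therefore $O(w(1+\Lambda))$-close in $C^{1,1}$ to $c_N(\cdot,L_4,\dots,L_N)$ near the links. We absorb the difference into $\Rem_e$. Section~\ref{sec:potentials} uses only the $C^{1,1}$ smallness and the symmetry of $\Rem_e$, and its constructions are continuous in $\Rem_e\in C^1$.

We add the $Q_k\in\KK_k$ to the variables of the fixed point argument. The new $Q_k(F)$ is the probability of $\{F_k>F\}$ under the normalized measure $\sum_e\gamma_e$. By \eqref{eq:transversal} and \eqref{eq:mixed}, along each link $|\Delta F_k|\ge c'|\Delta x_1|$, with $c'>0$ independent of $\Lambda$ once $w\Lambda$ is small. The first marginals of the $\gamma_e$ are uniformly bounded. So the new $Q_k$ is $\Lambda$-Lipschitz if we choose $\Lambda$ large and then $w$ small. At a fixed point, \eqref{eq:outer} shows that $r_k$ is uniformly distributed on $[L_k,L_k+w]$. Proposition~\ref{prop:kinks} is unchanged.

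\smallskip\noindent\textsc{Step 4} (The global inequality).
Define $u=v_k$ on the outer shells. On the inner shells define $u$ by \eqref{eq:u}, plus a constant chosen so that $u=1.6/r(0)+O(\eta)$. Consider the Coulomb energy minus $\sum u$ over configurations of at most $N$ points.

By Jensen's inequality, $i\ge1$ points in the unit ball have energy at least $\binom i2\sqrt{(i-1)/(2i)}$, with equality for the equilateral triangle. This bound minus $1.6\,i$ has a negative strict minimum at $i=3$. So on the inner shells alone, three electrons are preferred by a definite margin.

Suppose that $k-1$ electrons are preferred before the $k$-th shell is added. This shell lowers the energy by at most $O(1/L_k)$, so for large $L_k$ that preference persists. With $k-1$ electrons further in, $i$ electrons in the $k$-th shell contribute at least $(\frac14i(i-2)-o(1))/L_k$, with equality up to $o(1/L_k)$ for $i=1$. So exactly one is preferred.

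By induction, $C_N-\sum u$ can be minimal only when three electrons are in the inner shells and one is in each outer shell. For such configurations we first minimize over the angles and the outer radii. The argument of Section~\ref{sec:lift} then shows that the minimum is attained on the plan built from the $\gamma_e$ and \eqref{eq:outer}. After adding a constant, $u$ is a Kantorovich potential. The density is smooth and positive on the inner shells, and a multiple of $|x|^{1-d}$ on each outer shell. Section~\ref{sec:conclusion} applies without change and completes the proof of Theorem~\ref{thm:main}. \hfill$\blacksquare$

\begin{thebibliography}{CLLLW26}
\bibitem[BCD18]{BCD18} G.~Buttazzo, T.~Champion, L.~De Pascale, Continuity and estimates for multimarginal optimal transportation problems with singular costs, \emph{Appl. Math. Optim.} 78 (2018).
\bibitem[BDG12]{BDG12} G.~Buttazzo, L.~De Pascale, P.~Gori-Giorgi, Optimal-transport formulation of electronic density-functional theory, \emph{Phys. Rev. A} 85 (2012).
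\bibitem[CM10]{CM10} L.~Caffarelli, R.~McCann, Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems, \emph{Ann. of Math.} 171 (2010).
\bibitem[CLLLW26]{CLLLW26} S.~Chen, Q.-R.~Li, Y.~Li, J.~Liu, X.~Wu, Hausdorff dimension of the singular set in optimal transport, arXiv:2610.28228.
\bibitem[CDD15]{CDD15} M.~Colombo, L.~De Pascale, S.~Di Marino, Multimarginal optimal transport maps for one-dimensional repulsive costs, \emph{Canad. J. Math.} 67 (2015).
\bibitem[CS16]{CS16} M.~Colombo, F.~Stra, Counterexamples in multimarginal optimal transport with Coulomb cost and spherically symmetric data, \emph{Math. Models Methods Appl. Sci.} 26 (2016).
\bibitem[CFK13]{CFK13} C.~Cotar, G.~Friesecke, C.~Kl\"uppelberg, Density functional theory and optimal transportation with Coulomb cost, \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem[DeP15]{DeP15} L.~De Pascale, Optimal transport with Coulomb cost. Approximation and duality, \emph{ESAIM Math. Model. Numer. Anal.} 49 (2015).
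\bibitem[DF15]{DF15} G.~De Philippis, A.~Figalli, Partial regularity for optimal transport maps, \emph{Publ. Math. IH\'ES} 121 (2015).
\bibitem[DGN17]{DGN17} S.~Di Marino, A.~Gerolin, L.~Nenna, Optimal transportation theory with repulsive costs, arXiv:1506.04565.
\bibitem[FK10]{FK10} A.~Figalli, Y.-H.~Kim, Partial regularity of Brenier solutions of the Monge--Amp\`ere equation, \emph{Discrete Contin. Dyn. Syst.} 28 (2010).
\bibitem[FGG23]{FGG23} G.~Friesecke, A.~Gerolin, P.~Gori-Giorgi, The strong-interaction limit of density functional theory, in \emph{Density Functional Theory}, Springer, 2023.
\bibitem[FR25]{FR25} G.~Friesecke, T.~Ried, Partial regularity of optimal transport with Coulomb cost, arXiv:2508.01756.
\bibitem[GKR19]{GKR19} A.~Gerolin, A.~Kausamo, T.~Rajala, Nonexistence of optimal transport maps for the multimarginal repulsive harmonic cost, \emph{SIAM J. Math. Anal.} 51 (2019).
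\bibitem[GO20]{GO20} M.~Goldman, F.~Otto, A variational proof of partial regularity for optimal transportation maps, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).
\bibitem[OA26]{OA26} OpenAI, A counterexample to the Monge ansatz for the three-marginal Coulomb cost, preprint, 2026, github.com/openai/math.
\bibitem[OPR21]{OPR21} F.~Otto, M.~Prod'homme, T.~Ried, Variational approach to regularity of optimal transport maps: general cost functions, \emph{Ann. PDE} 7 (2021).
\bibitem[Pa13]{Pa13} B.~Pass, Remarks on the semi-classical Hohenberg--Kohn functional, \emph{Nonlinearity} 26 (2013).
\bibitem[Se99]{Se99} M.~Seidl, Strong-interaction limit of density-functional theory, \emph{Phys. Rev. A} 60 (1999).
\bibitem[SGS07]{SGS07} M.~Seidl, P.~Gori-Giorgi, A.~Savin, Strictly correlated electrons in density-functional theory: a general formulation with applications to spherical densities, \emph{Phys. Rev. A} 75 (2007).
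\bibitem[Sk97]{Sk97} A.~L.~Skubachevskii, \emph{Elliptic Functional Differential Equations and Applications}, Birkh\"auser, 1997.
\end{thebibliography}
\end{document}
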